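\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ibar}{\overline{I}}
\newcommand{\phihat}{\widehat{\phi}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Ideal}{\mathsf{Ideal}}
\newcommand{\Triv}{\mathsf{Triv}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                       {\hspace*{\fill}\nobreak$\Box$\par\medskip}

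\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Higher descents in polynomial time]%
{Higher descents on an elliptic curve \\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For an elliptic curve with a point of order $2$ over a number field
  $K$, Fisher showed how to carry out five successive descents by
  $2$-isogeny without computing class groups of extensions of $K$. We
  remove both the bound on the number of descents and the restriction
  to the prime $2$. Fix $K$ and a prime $p$. Given $E/K$ with a
  rational point of order $p$, and the primes dividing its
  discriminant, we compute the $p^n$-Selmer group in expected time
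  polynomial in $p^n$ and the number of digits in the equation for
  $E$. The algorithm uses no factoring oracle and no unproved
  hypothesis. It also applies to curves without rational $p$-torsion,
  at a further cost polynomial in the discriminant of the field of
  definition of one point of order $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Upper bounds for the rank of an elliptic curve $E$ over a number field
$K$ come from its Selmer groups. Suppose that $\phi : E \to E'$ is an
isogeny of prime degree $p$, with dual $\phihat$. Composing $\phi$ and
$\phihat$ alternately, $m$ times in all and with $\phi$ applied last,
gives an isogeny of degree $p^m$. Following Fisher \cite{F}, we write
$S_m$ for the image of its Selmer group in $S_1 = S^{(\phi)}(E/K)$,
and define $S'_m \subset S'_1 = S^{(\phihat)}(E'/K)$ by symmetry.
These $\F_p$-vector spaces decrease with $m$, and
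\[ \rank E(K) \le \dim S_m + \dim S'_m
   - \dim E(K)[\phi] - \dim E'(K)[\phihat]. \]
To compute them is to perform the {\em $m$th descent}.

The general methods for this, for example those in \cite{CFOSS},
\cite{Creutz}, \cite{Etienne}, \cite{Stamminger}, need class groups
and units of number fields that depend on $E$. No polynomial time
algorithm is known for that task. When $p=2$, Fisher \cite{F},
building on work of Bremner and Cassels \cite{BC}, computes $S_m$ and
$S'_m$ for $m \le 5$ by solving quadratic forms of ranks $3$ and $4$
over $K$ instead. If all of $E[2]$ is rational he also obtains $S'_6$,
and with it the rank bound from $8$-descent. His construction stops
there, since the next step leads to a conic over a quartic field.
Swinnerton-Dyer \cite{SD} treats $2^n$-descent for all $n$, but needs
rational points on Brauer-Severi varieties. For odd $p$, van Beek and
Fisher \cite{vBF} reduce the second descent to norm equations of
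degree $p$.

We prove the following theorem, which covers every $m$ and every $p$.
Our algorithms are of Las Vegas type: they use random bits, but their
output is always correct.

\begin{Theorem}
\label{thm:A}
Fix a number field $K$ and a prime $p$. There is an algorithm whose
input is an integral Weierstrass equation for an elliptic curve $E/K$,
the prime numbers dividing the norm of its discriminant, a point $T
\in E(K)$ of order $p$, and an integer $m \ge 1$. It computes $S_m$
and $S'_m$, for the isogeny with kernel $\langle T \rangle$, in
expected time polynomial in $p^m$ and the length of the input.
\end{Theorem}

The same proof gives a result with no hypothesis on the torsion. We
write $D_F$ for the discriminant of a number field $F$.

\begin{Theorem}
\label{thm:B}
Fix a prime $p$ and an integer $d$. There is an algorithm whose input
is a number field $K$ of degree at most $d$ with its ring of integers,
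an integral Weierstrass equation for an elliptic curve $E/K$, the
prime numbers dividing the norm of its discriminant, a point $T \in
E(\overline{K})$ of order $p$, and an integer $n \ge 1$. It computes
$S^{(p^n)}(E/K)$ in expected time polynomial in $p^n$, the length of
the input, and $|D_{K(T)}|$.
\end{Theorem}

Here a Selmer group is computed by giving its structure, together with
explicit cocycles generating it. Both theorems are unconditional. The
prime factors of the discriminant have to be supplied, since already
over $\Q$ the first descent is as hard as factoring integers
(Example~\ref{ex:factor}). No other large integer is factored.

The field $K(E[p^n])$ lies in a tower of $O(n)$ cyclic extensions of
degree $p$, above a field of bounded degree. We reduce the arithmetic
of this tower to two problems: extracting $p$th roots of ideal
classes, and trivialising central simple algebras of degree dividing
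$p^5$. The proof then rests on three points.
\begin{itemize}
\item Each problem reduces to a {\em bounded} number of instances of
  the same two problems, one step lower in the tower. Going down a step
  increases the degree of an algebra. We bring the degree back down
  using the Merkurjev-Suslin theorem, and a procedure that rewrites a
  product of three symbols as a product of two.
\item The entries of these symbols are numbers that we cannot factor.
  We move the unknown ramification to a single rational prime, chosen
  at random in an arithmetic progression, and then remove it by
  adjoining a root of unity.
\item Lattice reduction shrinks every instance, and every answer, to a
  size independent of the steps that produced it.
\end{itemize}

Several ingredients come from earlier work. The model for our results
is the algorithm of Gauss for the $2$-part of a quadratic class group,
as analysed by Lagarias \cite{Lagarias}. Lattice reduction in maximal
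orders is used in \cite{CFOSS} and by Ivanyos, R\'onyai and Schicho
\cite{IRS}, who trivialise algebras of fixed degree over a fixed field
in polynomial time with a factoring oracle. Kutas \cite{Kutas} does
the same for quaternion algebras over quadratic fields, by descending
them to $\Q$. Our generators for class groups come from the filtration
of Gras \cite{Gras}. Random primes replace factorisation in the work
of Pollard and Schnorr \cite{PS} and of Castel \cite{Castel}, in both
cases under the generalised Riemann hypothesis.

Our results concern complexity only. The exponents are very large, and
for $m \le 5$ the method of \cite{F} remains the one to use in
practice. We have also not been able to replace $|D_{K(T)}|$ by its
logarithm in Theorem~\ref{thm:B}. Already for $K = \Q$ and $p^n = 2$,
this meets the problem of computing the $2$-torsion in class groups of
cubic fields.

Sections~\ref{sec:ideals}--\ref{sec:algebras} collect the tools we
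need on ideals, primes and algebras. Section~\ref{sec:up} treats class
groups in one step of the tower, and Section~\ref{sec:short} does the
same for algebras. The recursion is analysed in
Section~\ref{sec:rec}, and the two theorems are proved in
Section~\ref{sec:selmer}. Some families of curves are discussed in
Section~\ref{sec:examples}.

\section{Ideals and reduction}
\label{sec:ideals}

Throughout, {\em bounded} means bounded in terms of $p$ and $d$. We
say that an object {\em can be computed} if there is a Las Vegas
algorithm for it whose expected running time, and whose output length
on every run, are polynomial in the length of the input. A number
field $F$ is given by the multiplication table of an LLL-reduced basis
for $\OO_F$, and counts as part of the input. We write $\nu = [F:\Q]$.
Ideals and orders are given by $\Z$-bases.

We use freely the standard algorithms for linear algebra over $\Z$,
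LLL reduction, primality testing, ideal arithmetic, and factoring
polynomials over number fields and finite fields; see \cite{Lenstra}.
Real Gram matrices are replaced by rational approximations before
reduction. We also use the following facts.
\begin{itemize}
\item The ring $\OO_F$ can be computed from a defining polynomial and
  a list of primes including the ramified ones \cite{BL}. The primes
  $v$ above a given rational prime can be computed without such a
  list, and we can compute in the groups
  $F_v^\times/(F_v^\times)^p$; see \cite{Lenstra},
  \cite[Chapter 4]{Cohen}.
\item An order in a central simple $F$-algebra can be enlarged to an
  order that is maximal above a given rational prime \cite{IR}. Its
  discriminant then tells us at which of these primes the algebra is
  split.
\item Repeated gcds give a {\em coprime base} for any list of ideals.
  This is a list of pairwise coprime integral ideals that generate a
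  group containing the given ones. They also give the largest divisor
  of one ideal that is coprime to another.
\end{itemize}
In particular, given a fractional ideal $\fr m$ and an integral ideal
$\fr n$, we can compute $b \in \fr m$ with $b \fr m^{-1}$ coprime to
$\fr n$. Indeed, if the $\omega_i$ generate $\fr m$, we write $\fr n$
as a product of pairwise coprime ideals $\fr n_i$ with $\fr n_i$
coprime to $\omega_i \fr m^{-1}$, and combine the $\omega_i$ by the
Chinese remainder theorem.

Let $S$ be a finite set of rational primes, also part of the input,
that contains $p$ and the primes ramified in the fields under
discussion. Let $I_F$ be the group of fractional ideals of $F$ coprime
to $S$, and put $\Ibar_F = I_F/I_F^p$. For $\alpha \in F^\times$ we
write $(\alpha) \in I_F$ for the part of $\alpha \OO_F$ coprime to
$S$. Let $C_F$ be the largest quotient of $I_F / \{ (\alpha) : \alpha
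\in F^\times \}$ that is a $p$-group. For $q$ a power of $p$, and $H
\subset \Ibar_F$ a finite subspace, we put
\begin{align*}
 F(S,q) &= \{ \alpha \in F^\times/(F^\times)^q : (\alpha) \in I_F^q \}, \\
 F(H) &= \{ \alpha \in F^\times/(F^\times)^p : (\alpha) \in H \}.
\end{align*}
By Minkowski's bound, $\log |C_F|$ and $\dim F(S,p)$ are at most
polynomial in the length of $F$ and $S$.

\begin{Lemma}
\label{lem:root}
We can decide whether $\fr a \in I_F$ is a $p$th power, and if so
compute its $p$th root. We can also compute the linear relations among
given elements of $\Ibar_F$.
\end{Lemma}
\begin{Proof}
(Compare \cite{BS}.) We may assume that $\fr a$ is integral. Suppose
it is a $p$th power. If $\fr l \mid \fr a$ lies above $\ell$, then
$\fr l$ is unramified, and so $v_{\fr l}(\fr a) = v_\ell(d_i)$ for one
of the invariant factors $d_i$ of $\OO_F/\fr a$. Moreover each $d_i$
is a $p$th power. Let $c$ run over a coprime base for the integers
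$d_i^{1/p}$. If $\ell \mid c$ then $v_{\fr l}(\fr a)$ is a multiple of
$p \, v_\ell(c)$. Comparing valuations now shows that
\[ \fr a^{1/p} = \prod_c \prod_{j \ge 1}
   (\fr a + c^{pj} \OO_F)(\fr a + c^{pj-1} \OO_F)^{-1}. \]
For general $\fr a$ we attempt this calculation and check the answer.
For the last statement we compute a coprime base. Those of its members
that are not $p$th powers are linearly independent in $\Ibar_F$.
\end{Proof}

\begin{Lemma}
\label{lem:reduce}
\begin{enumerate}
\item Given a fractional ideal $\fr a$, we can compute $\gamma \in
  F^\times$ such that $\gamma \fr a$ is integral of norm at most
  $2^{\nu^2} |D_F|^{1/2}$.
\item Let $\fr a \in I_F$ and $\alpha \in F^\times$ with $(\alpha) \in
  \fr a I_F^q$. In time polynomial in $q$ and the length of the input,
  we can find $\gamma \in F^\times$ such that the length of $\alpha
  \gamma^q$ is polynomial in $q$ and the lengths of $F$, $S$ and $\fr
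  a$ alone.
\end{enumerate}
\end{Lemma}
\begin{Proof}
In a lattice $\Lambda$ of rank $\nu$, LLL finds a non-zero vector of
norm at most $2^\nu \covol(\Lambda)^{1/\nu}$. For (i) we apply this to
$\fr a^{-1}$. For (ii) we use Lemma~\ref{lem:root} to write $\alpha
\OO_F = \fr a' \fr c^q$. Here $\fr a'$ is the product of $\fr a$, the
$q$th power of a denominator for $\fr a$, and primes above $S$ with
exponents in $[0,q)$. Give $\fr c^{-1}$ the norm $\|\gamma\|^2 =
\sum_\tau |\tau \alpha|^{2/q} |\tau \gamma|^2$, where $\tau$ runs over
the embeddings $F \to \C$. Its covolume is $|D_F|^{1/2} N_{F/\Q}(\fr
a')^{1/q}$. Let $\gamma$ be the vector found by LLL. Then $\alpha
\gamma^q \in \OO_F$, and its conjugates have absolute value at most
$\|\gamma\|^q$.
\end{Proof}

\section{Auxiliary primes}
\label{sec:primes}

From now on the fields called $F$ and $L$ contain $\mu_{p^2}$. In
particular they are totally complex. An {\em auxiliary prime} is a
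rational prime $\ell \equiv 1 + p^2 \pmod{p^3}$. The next lemma is our
substitute for factoring. Although $F$ may have large degree, the only
primes it searches for are in arithmetic progressions of ordinary
integers.

\begin{Lemma}
\label{lem:move}
Given $b \in \OO_F$ coprime to $p$, and $w \in (\OO_F/b\OO_F)^\times$,
we can compute $a \in \OO_F$ and an auxiliary prime $\ell$, coprime to
$b$, such that
\[ a \equiv w \pmod{b}, \qquad a \equiv 1 \pmod{p^3}, \qquad
   \ell b \equiv 1 \pmod{a}. \]
\end{Lemma}
\begin{Proof}
Let $Q = p^3 \, \nu! \, |N_{F/\Q}(b)|$. Choose $\theta \in \OO_F$
congruent to $w$ modulo $b$, and to $1$ modulo the largest divisor of
$Q \OO_F$ coprime to $b$. After adding $i Q \omega$, where $\omega \in
\OO_F$ generates $F$ and $0 \le i \le \nu^2$, we may assume that $F =
\Q(\theta)$. Every $a = \theta + Q t$ with $t \in \Z$ satisfies the
first two congruences.

The values of $f(t) = N_{F/\Q}(\theta + Qt)$ are coprime to $Q$. A
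prime not dividing $Q$ exceeds $\nu$ and does not divide the leading
coefficient of $f$. So it cannot divide all of $f(0), \ldots, f(\nu)$.
Any positive integer $J$ can therefore be split, by taking gcds, into
pairwise coprime factors $J_0, \ldots, J_\nu$ with $J_i$ coprime to
$f(i)$. If $t \equiv i \pmod{J_i}$ for all $i$, then $f(t)$ is coprime
to $J$.

Using this twice, we find $a_1 = \theta + Q t_1$ and $a_2 = \theta + Q
t_2$ whose norms $M_1$ and $M_2$ are coprime to each other and to
$[\OO_F : \Z[\theta]]$. Then $\Z[\theta]$ maps onto $\OO_F/a_i \OO_F$,
and $\theta$ maps to $-Qt_i$. So $\OO_F/a_i \OO_F = \Z/M_i\Z$. Taking
$a = a_i$, the congruences required of $\ell$ therefore say that
$\ell$ lies in a known invertible residue class $u_i$ modulo $Q_i =
p^3 M_i$.

By \cite[\S 20]{Davenport}, if $Q_i \le \exp \sqrt{\log x}$ then
\[ \psi(x;Q_i,u_i) = \frac{x}{\varphi(Q_i)}
   - \frac{\chi_i(u_i) x^{\beta_i}}{\varphi(Q_i) \beta_i}
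   + O \big( x \exp(-c \sqrt{\log x}) \big), \]
where $c>0$ is a constant, and the second term is present only if
there is a real character $\chi_i$ modulo $Q_i$ with an exceptional
zero $\beta_i$. Suppose it is present for both $i$. If $\chi_1$ and
$\chi_2$ come from the same primitive character, then its conductor
divides $p^3$, and the $\beta_i$ are bounded away from $1$. Otherwise
Landau's theorem \cite[\S 14]{Davenport} gives $\min(\beta_1,\beta_2)
\le 1 - c'/\log (Q_1Q_2)$ for a constant $c'>0$.

Take $\log x = c'' (\log Q Q_1 Q_2)^2$, with $c''$ large in terms of
$p$. For at least one $i$, the class $u_i$ then contains at least
$x/(2 Q_i \log x)$ primes $\ell \le x$ not dividing $Q$. We test
random integers up to $x$ in the two classes alternately, and succeed
after an expected $O(\log x)$ trials.
\end{Proof}

\begin{Lemma}
\label{lem:linalg}
Given ideals generating $C_F$, we can compute the linear relations
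among given elements of $F^\times/(F^\times)^p$.
\end{Lemma}
\begin{Proof}
Lemma~\ref{lem:root} reduces us to elements of $F(S,p)$. We may take
the generators $\fr g$ to be integral. By class field theory, $\alpha
\in F(S,p)$ is trivial if and only if it is a $p$th power at the
primes above $S$, and every $\fr g$ has trivial Artin symbol in
$F(\sqrt[p]{\alpha})/F$. These conditions are linear in $\alpha$, and
so it suffices to evaluate the symbols.

Multiplying $\alpha$ by a $p$th power makes it a unit at $\fr g$. We
then need the $p$th power residue symbol $(\alpha/\fr g)$. Choose $b
\in \fr g$ with $b \fr g^{-1}$ coprime to $p \fr g$. Apply
Lemma~\ref{lem:move} with $w \equiv \alpha \pmod{\fr g}$ and $w \equiv
1 \pmod{b \fr g^{-1}}$. Since $a$ is a $p$th power at the primes above
$p$, the reciprocity law gives $(a/\ell b) = (\ell b/a) = 1$.
Therefore $(\alpha/\fr g) = (a/b) = (a/\ell)^{-1}$. We evaluate this
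by factoring $\ell \OO_F$.
\end{Proof}

Let $\zeta$ generate the group of roots of unity of $p$-power order in
$F$, and put $F' = F(\sqrt[p]{\zeta})$. We call $F$ {\em admissible}
if no prime above $p$, and no prime above an auxiliary prime, splits
in $F'/F$.

\begin{Lemma}
\label{lem:adm}
Let $k$ be a number field and suppose $p^e \ge p^2 [k:\Q]$. Then every
field $F$ with $\Q(\mu_{p^e}) \subset F \subset k(\mu_{p^e})$ is
admissible, and $F' = F(\mu_{p^{e+1}})$.
\end{Lemma}
\begin{Proof}
Let $\ell$ be $p$ or an auxiliary prime, and let $v$ be a prime of $k$
above $\ell$. The image of the $p$-adic cyclotomic character of
$\Q_\ell$ contains $1 + p^2 \Z_p$. That of $k_v$ meets $1 + p^2 \Z_p$
in a subgroup of index at most $[k:\Q] \le p^{e-2}$, and so contains
$1 + p^e$. Hence $\mu_{p^{e+1}} \not\subset k_v(\mu_{p^e})$.
\end{Proof}

\section{Algebras and orders}
\label{sec:algebras}

By an {\em algebra} we mean a central simple algebra whose degree is a
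bounded power of $p$, given by structure constants. It is {\em split}
if it is isomorphic to a matrix algebra, and a {\em trivialisation} is
an explicit such isomorphism. An {\em equivalence} $A \sim B$ is a
trivialisation of $A \otimes B^\op$. We write $(a,b)$ for the symbol
algebra of degree $p$, relative to a fixed $p$th root of unity. Let
$L/F$ be cyclic of degree $p$, with Galois group generated by
$\sigma$. Then $(L/F,b) = \bigoplus_{i=0}^{p-1} L z^i$ is the algebra
with $z^p = b$ and $z x = \sigma(x) z$. By Kummer theory it is a
symbol algebra.

A standard spreading-out argument turns the general theorems on Brauer
groups into algorithms.

\begin{Lemma}
\label{lem:uniform}
Let $k = \Q(\mu_p)$, and let $Y_i \to X$ for $i = 1,2, \ldots$ be
morphisms between locally closed subschemes of affine spaces over $k$.
Suppose that, for every field $F \supset k$, every point of $X(F)$
lifts to some $Y_i(F)$. Then there is a single finite procedure, using
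only field operations, constants in $k$ and tests for zero, that finds
such a lift for every $F$ and every point.
\end{Lemma}
\begin{Proof}
Let $Z \subset X$ be closed, reduced and irreducible. Its generic
point lifts to some $Y_i(k(Z))$, and the lift is a section over a
dense open subset of $Z$. By noetherian induction, $X$ is a finite
union of locally closed subsets, over each of which some $Y_i$ has a
section given by fixed rational functions.
\end{Proof}

We apply this with $X$ parametrising the input to a problem, and the
$Y_i$ parametrising the input together with an answer. Structure
constants of algebras of given degrees, and trivialisations of them,
are parametrised by such schemes. So each of the following tasks takes
a bounded number of field operations. The existence statements behind
them hold over all fields containing $k$; see \cite{GS}.
\begin{itemize}
\item[(E1)] Compose, tensor or cancel equivalences. Write down the
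  equivalences expressing that $(a,b)$ is bilinear and skew-symmetric,
  and trivialise $(a,1-a)$, $(a,-a)$ and $(a,b^p)$.
\item[(E2)] Trivialise $A^{\otimes r}$, where $r = \deg A$.
\item[(E3)] Given a non-zero non-unit in $A$, find an equivalence
  between $A$ and an algebra of degree $(\deg A)/p$.
\item[(E4)] Given a trivialisation of $A^{\otimes p}$, find an
  equivalence between $A$ and a tensor product of boundedly many
  symbols. This uses the theorem of Merkurjev and Suslin \cite{MS}
  that $\Br(F)[p]$ is generated by symbols. Here $Y_i$ parametrises
  the answers with $i$ symbols.
\item[(E5)] Given an algebra $A$ over $L$ and an equivalence
  ${}^\sigma\! A \sim A$, find an algebra $B$ over $F$, of degree $p
  \deg A$, and an equivalence $B_L \sim A$. This uses that $\Br(F) \to
  \Br(L)^\sigma$ is onto. Indeed its cokernel embeds in
  $H^3(\langle\sigma\rangle,L^\times) \cong
  H^1(\langle\sigma\rangle,L^\times) = 0$.
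\end{itemize}
In (E5) we write $L = F(\sqrt[p]{c})$, include $c$ in the input, and
use co-ordinates over $F$. To meet the hypothesis of the lemma we also
allow a $p$th root of $c$ as an answer. This answer does not occur
when $L$ is a field.

An order is Azumaya at a prime if and only if it is maximal there and
the algebra is split there. This property is preserved by tensor
products and by base change. Finding a maximal order from scratch
requires factoring, and so we carry maximal orders along with us,
using the next two lemmas.

\begin{Lemma}
\label{lem:transport}
Given an equivalence $A \sim B$, and orders $\Lambda \subset A$ and
$\Gamma \subset B$, we can compute an order in $A$ that contains
$\Lambda$ and is maximal at every prime where $\Gamma$ is maximal.
\end{Lemma}
\begin{Proof}
The equivalence gives an $(A,B)$-bimodule $V$ with $A = \End_B(V)$.
Take any full lattice $V_0 \subset V$ and put $V_1 = \Lambda V_0
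\Gamma$. The order $\End_\Gamma(V_1)$ contains $\Lambda$. By
\cite[Theorem 21.6]{Reiner} it is maximal wherever $\Gamma$ is.
\end{Proof}

\begin{Lemma}
\label{lem:crossed}
Let $L/F$ be cyclic of degree $p$. Let $R$ be a localisation of
$\OO_F$ whose integral closure $R'$ in $L$ is unramified over $R$. Let
$B$ be an algebra over $F$, let $\MM$ be an Azumaya $R'$-order in
$B_L$, and put $P = \MM \, \sigma(\MM)$.
\begin{enumerate}
\item We have $P \, \sigma(P) \cdots \sigma^{p-1}(P) = \fr b \MM$ for
  a fractional ideal $\fr b$ of $R$.
\item Suppose that $b \fr b = N_{L/F}(\fr C)$, where $b \in F^\times$
  and $\fr C$ is a fractional ideal of $R'$. Put $W = \fr C^{-1} P z$.
  Then $\Lambda = \MM \oplus W \oplus \ldots \oplus W^{p-1}$ is an
  Azumaya $R$-order in $B \otimes (L/F,b) = \bigoplus B_L z^i$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
(i) The product is a two-sided fractional ideal of the Azumaya algebra
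$\MM$. So it equals $\fr b \MM$ for a fractional ideal $\fr b$ of
$R'$. Multiplying on the right by $P$, and bracketing in two ways,
gives $\fr b P = \sigma(\fr b) P$. Hence $\fr b$ is invariant, and so
comes from $R$.

(ii) We have $\MM W = W = W \MM$ and $W^p = \MM$, so $\Lambda$ is an
order. The ring $R' \otimes_R R'$ is a product of $p$ copies of $R'$.
Conjugation by $z$ permutes the corresponding idempotents $e_i$
cyclically. In $\Lambda' = \Lambda \otimes_R R'$ we therefore have
$e_0 \Lambda' e_0 \cong \MM$. We also have $\Lambda' e_0 \Lambda' =
\Lambda'$, since $W^i e_0 W^{p-i}$ contains $z^i e_0 z^{-i}$. So
$\Lambda'$ is Morita equivalent to $\MM$, and is Azumaya. This
property descends to $\Lambda$.
\end{Proof}

The next lemma adapts the method of \cite{IRS} and \cite{CFOSS}. Its
first two parts place no bound on the degree of $F$.

\begin{Lemma}
\label{lem:size}
Suppose we are given a split algebra $A$ over $F$ and a maximal order
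$\MM \subset A$.
\begin{enumerate}
\item We can compute an equivalence $A \sim A'$, with $\deg A'$
  dividing $\deg A$, and a maximal order $\MM' \subset A'$, such that
  the length of $(A',\MM')$ is polynomial in the length of $F$ alone.
\item From any trivialisation of $A$ we can compute one whose length
  is polynomial in the length of $(F,A,\MM)$ alone.
\item If $\nu$ is bounded, then we can trivialise $A$ in time
  polynomial in $|D_F|$ and the length of the input.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Let $r = \deg A$. Choose an element of $A$ with separable reduced
characteristic polynomial, and adjoin a root of this polynomial to
$F$. Over the resulting field $F_1$, linear algebra gives a
trivialisation of $A$. For each embedding $\tau : F \to \C$ we obtain
a map $\iota_\tau : A \to \Mat_r(\C)$, and we choose these compatibly
with complex conjugation. Let $\|x\|^2$ be the sum of the squares of
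the Frobenius norms of the $\iota_\tau(x)$. Then $\|xy\| \le \|x\|
\|y\|$. This norm and the co-ordinate norm agree up to a factor whose
logarithm is polynomial in the length of the input. The associated
inner product differs from the reduced trace form over $\Q$ by an
isometry, namely conjugate transposition. Since $\MM$ is Azumaya it
follows that $\covol(\MM) = |D_F|^{r^2/2}$.

(i) LLL gives a $\Z$-basis $e_i$ for $\MM$ with $\prod \|e_i\| \le X$,
where $X = 2^{O(\nu^2)} \covol(\MM)$. If some $e_i$ is not a unit in
$A$, we lower the degree by (E3) and Lemma~\ref{lem:transport}, and
start again. This happens a bounded number of times. Otherwise
$\prod_\tau |\det \iota_\tau(e_i)| \ge 1$, and so $1 \le \|e_i\| \le
X$ for all $i$. By Cramer's rule and Hadamard's inequality, the
co-ordinates of any $x \in \MM$ are then at most $X \|x\|$. So the
structure constants are at most $X^3$, and the inclusion $\OO_F \to
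\MM$ is bounded in the same way.

(ii) Let $V$ be the simple module given by the trivialisation. We
compute an isomorphism of modules $V \otimes_F F_1 \cong F_1^r$. This
gives a Euclidean norm on $V$ with $\|x v\| \le \|x\| \|v\|$. Take a
full $\MM$-stable lattice $V_0 \subset V$. By LLL we find $0 \ne v \in
V_0$ with $\|v\|^{\nu r} \le 2^{O(\nu^2)} \covol(V_0)$. Let $J = \{ x
\in \MM : x v = 0\}$. The map $x \mapsto xv$ has operator norm at most
$\|v\|$, and so
\[ \covol(V_0) \le \covol(\MM v) \le
   \|v\|^{\nu r} \covol(\MM)/\covol(J). \]
Therefore
\begin{equation}
\label{eq:J}
 \covol(J) \le 2^{O(\nu^2)} |D_F|^{r^2/2}.
\end{equation}
So $J$ has a basis whose length is polynomial in that of $(F,A,\MM)$.
The action of $A$ on $A/FJ$ is the required trivialisation.

(iii) We may assume that $r>1$ and that we have a basis as in (i).
Since $A$ is split, a lattice $J$ satisfying~(\ref{eq:J}) exists. By
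Minkowski's theorem it contains a non-zero element with co-ordinates
at most $|2D_F|^{O(1)}$. So an exhaustive search finds a non-zero
non-unit. We lower the degree and repeat.
\end{Proof}

\section{Class groups in a cyclic extension}
\label{sec:up}

A {\em table} for $F$ consists of a list of ideals generating $C_F$,
with span $H_F \subset \Ibar_F$ say, and a basis for $F(H_F)$. Given a
table, we consider two problems.
\begin{itemize}
\item[] $\Ideal(F)$: given $\fr a \in I_F$, find $\alpha \in F^\times$
  with $(\alpha) \in \fr a H_F$ in $\Ibar_F$.
\item[] $\Triv(F)$: given a maximal order in a split algebra over $F$
  of degree dividing $p^5$, find a trivialisation.
\end{itemize}
A {\em call over $F$} is a call to a subroutine for either problem. We
leave the cost of the calls out of account until
Section~\ref{sec:rec}. By Lemmas~\ref{lem:reduce} and~\ref{lem:size}
we may assume that their answers have polynomial length.

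For any finite $H \subset \Ibar_F$ we can compute $F(H)$ with one call
for each generator of $H$. Indeed the answers, together with $F(H_F)$,
span $F(H H_F)$. We then cut out $F(H)$ by Lemmas~\ref{lem:root}
and~\ref{lem:linalg}.

Let $L/F$ be cyclic of degree $p$. We write $N = N_{L/F}$ and $\Delta
= \sigma - 1$, so that $\Delta^p \in p \Z[\sigma]$. Suppose that $b
\in F^\times$, and that we know $\fr D \in I_L$ with $(b) = N \fr D$.
By the Hasse norm theorem, $b$ is a norm if and only if it is a local
norm above $S$. In that case {\em we can solve $N \beta = b$ with one
call over $F$}. To see this, apply Lemma~\ref{lem:crossed} with $B =
F$ and $R = \OO_F[1/S]$, and then enlarge at the primes in $S$. This
gives a maximal order in $(L/F,b)$. A trivialisation gives a module $L
v$ of dimension one over $L$, and if $z v = \beta v$ then $N \beta =
b$.

Hilbert's theorem 90 is linear algebra for elements. It is also
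explicit for ideals: if $N \fr D = 1$ then $\fr D = \fr C^\Delta$,
where $\fr C^{-1}$ is the sum of the ideals $\fr D^{1 + \sigma +
\ldots + \sigma^{i-1}}$ for $0 \le i < p$. The invariant ideals in
$I_L$ are those in $I_F$. Likewise $\Ibar_L^{\,\sigma} = \Ibar_F$.
Explicitly, if $\fr A^\Delta = \fr D^p$, then $\fr D = \fr C^\Delta$
for some $\fr C$, and $\fr A \fr C^{-p} \in I_F$.

A {\em table for $L/F$} consists of tables for $F$ and $L$, with $H_L$
stable under $\sigma$ and containing $H_F$, together with a basis for
$F(H_F \cdot N H_L)$. We first explain how such a table is used.

\begin{Lemma}
\label{lem:adjust}
Suppose we are given a table for $L/F$, an ideal $\fr b \in I_F$ and
an algebra $B$ over $F$. Assume there exists $b_0 \in F^\times$ such
that $(b_0) \fr b \in N I_L$ and $B \otimes (L/F,b_0)$ is split above
$S$. Then with one call over $F$ we can compute $b \in F^\times$, $\fr
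a \in I_F$, and $\fr H \in I_L$ with class in $H_L$, such that
\[ (b) \fr b = N(\fr H \fr a) \]
and $B \otimes (L/F,b)$ is split above $S$.
\end{Lemma}
\begin{Proof}
Every element of $\Ibar_L$ is principal modulo $H_L$. So after
multiplying $b_0$ by a norm we have $(b_0) \fr b \in N H_L$ in
$\Ibar_F$. One call gives $\alpha$ with $(\alpha) \in \fr b^{-1} H_F$,
and then $b_0 \in \alpha F(H_F \cdot N H_L)$. On this affine space we
impose the conditions that $(b) \fr b \in N H_L$, and that $B \otimes
(L/F,b)$ is split above $S$. These are affine linear conditions. The
local ones take values in groups of order $p$, and so can be written
down by testing algebras for local splitting. We solve for $b$ by
linear algebra, and then find $\fr H$ and $\fr a$ by
Lemma~\ref{lem:root}.
\end{Proof}

\begin{Proposition}
\label{prop:ideal}
Given a table for $L/F$, we can solve $\Ideal(L)$ with $3p$ calls over
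$F$.
\end{Proposition}
\begin{Proof}
Let $\fr A \in I_L$. We apply Lemma~\ref{lem:adjust} with $\fr b = N
\fr A^{-1}$, $B = F$ and $b_0 = 1$. It gives a norm $b$ with $(b) =
N(\fr A \fr H \fr a)$. A second call solves $N \beta = b$, and then
$\fr A \fr H \fr a = (\beta) \fr C^\Delta$ for some $\fr C \in I_L$. A
third call gives $a \in F^\times$ with $(a) \in \fr a H_F$. Therefore
\[ \fr A = (\beta/a) \, \fr C^\Delta \quad \text{ in } \Ibar_L/H_L. \]
We repeat with $\fr C$ in place of $\fr A$. Since $\Delta^p$ kills
$\Ibar_L$, we have finished after $p$ steps.
\end{Proof}

We now construct the table. The first step follows the filtration in
\cite{Gras}, but is arranged so that units are needed only modulo
$p$th powers.

\begin{Lemma}
\label{lem:gens}
Given a table for $F$, and polynomially many calls over $F$, we can
compute ideals whose conjugates, together with the image of $C_F$,
generate $C_L$. Their total length is polynomial in the length of $L$
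and $S$ alone.
\end{Lemma}
\begin{Proof}
Consider any list $\fr G_1, \ldots, \fr G_t \in I_L$. Let $C \subset
C_L$ be generated by their conjugates and the image of $C_F$. Write
$\fr G^x = \prod \fr G_i^{x_i}$, and put
\[ V = \{ (x,b) \in \F_p^t \times F^\times/(F^\times)^p :
   (b) = N \fr G^x \text{ in } \Ibar_F, \ b \in N L^\times \}. \]
We can compute $V$ by the remarks at the start of this section. Given
an element of $V$, we lift it to $\Z^t \times F^\times$, write $(b) =
N(\fr G^x \fr a)$ with $\fr a \in I_F$, and solve
\begin{equation}
\label{eq:gras}
 N \beta = b, \qquad (\beta) = \fr G^x \fr a \, \fr C^\Delta.
\end{equation}
We claim that the class $\theta(x,b)$ of $\fr C$ in $C_L/C$ is
independent of all choices. For given $x$, $b$ and $\beta$, the ideal
$\fr C$ is unique up to $I_F$. Replacing $\beta$ by $\beta
\eta^\Delta$ multiplies $\fr C$ by $(\eta)$. Replacing $b$ by $b c^p$
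and $\beta$ by $\beta c$ leaves it unchanged. Adding $p$ to $x_i$
multiplies $\fr C^\Delta$ by $\fr G_i^{N-p}$, and $N - p \in \Delta
\Z[\sigma]$. This proves the claim, and so $\theta : V \to C_L/C$ is a
homomorphism.

The image of $\theta$ contains $(C_L/C)^\sigma$. Indeed, if the class
of $\fr C$ is invariant, then for some $u$ coprime to $p$ we have
$(\beta) = \fr a \, \fr C^{u \Delta} \prod \fr G_i^{y_i}$ with $\beta
\in L^\times$, $\fr a \in I_F$ and $y_i \in \Z[\sigma]$. Choose $x_i
\in \Z$ with $y_i \equiv x_i \pmod{\Delta}$. Then $\theta(x,N\beta)$
is the class of $\fr C^u$.

We start with the empty list, and work in rounds $i = 0,1, \ldots$.
Let $V_i$ be the space $V$ at the start of round $i$, and put $V_{-1}
= 0$. Extending $x$ by zeros gives inclusions $V_{i-1} \subset V_i$.
In round $i$ we solve~(\ref{eq:gras}) for lifts of a basis of
$V_i/V_{i-1}$. We reduce the resulting ideals $\fr C$ by
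Lemma~\ref{lem:reduce}(i), and append them to the list. After this
round $\theta$ vanishes on $V_i$. A non-trivial finite $p$-group with
an action of $\sigma$ has non-trivial invariants. So $C$ grows in each
round until it equals $C_L$, and polynomially many rounds suffice.
Finally, $\dim V_{i+1}/V_i$ is at most the number of ideals appended
in round $i$. So no round appends more than $\dim V_0 \le \dim F(S,p)$
ideals.
\end{Proof}

\begin{Proposition}
\label{prop:table}
Given a table for $F$, and polynomially many calls over $F$, we can
compute a table for $L/F$.
\end{Proposition}
\begin{Proof}
The list for $L$ consists of the list for $F$ and the conjugates of
the ideals in Lemma~\ref{lem:gens}. Let $H = H_L$. We already know how
to compute $F(H_F \cdot NH)$, and so it remains to compute $U = L(H)$.
Let $U_i$ be the kernel of $\Delta^i$ on $U$. Then $U_0 = 1$ and $U_p
= U$. We show how to pass from $U_i$ to $U_{i+1}$.

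Let $Z$ be the group of pairs $(\delta,b) \in L^\times \times
F^\times$ such that
\[ \delta \in U_i, \qquad (\delta) \in H^\Delta, \qquad
   N \delta = b^p, \qquad b \in N L^\times, \]
taken modulo the pairs $(\epsilon^p, N \epsilon)$. Generators for the
group defined by the first three conditions are found by linear
algebra, remembering the pairs $(1,\zeta)$ with $\zeta \in \mu_p$. For
such a pair we can write $(\delta) = \fr H^\Delta \fr D^p$, and then
$(b) = N \fr D$. So the fourth condition is a linear condition at the
primes above $S$. We can therefore compute generators $(\delta_j,b_j)$
for $Z$. For each of them we solve $N \epsilon_j = b_j$, and then
$\gamma_j^\Delta = \delta_j \epsilon_j^{-p}$. The pairs
$(\gamma_j^\Delta,1)$ also generate $Z$.

Suppose that $\gamma \in L^\times$ represents an element of $U_{i+1}$.
Then $(\gamma^\Delta,1) \in Z$. So $\gamma^\Delta = \epsilon^p \prod
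\gamma_j^{x_j \Delta}$ for some integers $x_j$ and some $\epsilon$ of
norm $1$. Writing $\epsilon = \eta^\Delta$ gives $\gamma = c \,\eta^p
\prod \gamma_j^{x_j}$ with $c \in F^\times$. Let $H' \subset \Ibar_F$
be the space of invariant elements in the span of $H$ and the
$(\gamma_j)$. Then $c \in F(H')$. Conversely, $\Delta$ maps the
$\gamma_j$ and $F(H')$ into $U_i$. So $U_{i+1}$ consists of those
$\gamma$ in the span of the $\gamma_j$ and $F(H')$ for which $(\gamma)
\in H$. We compute this space by Lemmas~\ref{lem:root}
and~\ref{lem:linalg}.

At the end we reduce the basis elements in the table by
Lemma~\ref{lem:reduce}(ii).
\end{Proof}

\section{Shortening products of symbols}
\label{sec:short}

Our aim in this section is the analogue of
Proposition~\ref{prop:ideal} for $\Triv(L)$.

\begin{Lemma}
\label{lem:cyclic}
Suppose we are given a table for $L/F$, an algebra $B$ over $F$ such
that $B_L$ is split, and a maximal order in $B_L$. With two calls at
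most, of which we use only one, we can compute $b \in F^\times$ such
that $B \otimes (L/F,b)$ is split, together with a maximal order in
this algebra.
\end{Lemma}
\begin{Proof}
Let $\fr b \in I_F$ be the ideal in Lemma~\ref{lem:crossed}(i), for $R
= \OO_F[1/S]$. Since $L$ splits $B$, there exists $b_0$ such that $B
\otimes (L/F,b_0)$ is split. Let $v$ be a prime not above $S$, and
choose $b_v \in F^\times$ with $v(b_v) = -v(\fr b)$. Applying
Lemma~\ref{lem:crossed}(ii) over the local ring at $v$ shows that $B
\otimes (L/F,b_v)$ is split at $v$. So $b_0/b_v$ is a local norm at
$v$. As $v$ is arbitrary, it follows that $(b_0) \fr b \in N I_L$.

We now find $b$ by Lemma~\ref{lem:adjust}. Then
Lemma~\ref{lem:crossed}(ii), with $\fr C = \fr H \fr a$, gives an
order in $B \otimes (L/F,b)$ that is Azumaya outside $S$. So this
algebra is split at every place, and hence is split. We enlarge the
order at the primes in $S$.
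\end{Proof}

The next proposition is the main step. Its input carries no
information about where the algebra ramifies.

\begin{Proposition}
\label{prop:three}
Let $F$ be admissible, and suppose we have a table for $F'/F$. Let $A$
be a tensor product of three symbols over $F$. With two calls over $F$
we can compute an equivalence between $A$ and a tensor product of two
symbols.
\end{Proposition}
\begin{Proof}
Let $\fr n$ be a proper integral ideal coprime to $p$. We call a
product of symbols {\em good at $\fr n$} if all its entries are units
at the primes dividing $\fr n$. After clearing denominators, the usual
generators then give an order that is Azumaya at these primes.

We need one observation. Suppose that $y$ generates $\fr n$ locally at
the primes dividing $\fr n$, and that $x = 1 + yt$ with $t$ integral
at these primes. Then $(x,y)$ is explicitly equivalent to a symbol
that is good at $\fr n$. To see this, choose $s \in \OO_F$ with $t +
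ps \equiv 1 \pmod{\fr n}$. Then $x' = x(1+sy)^p$ equals $1 + y t'$
with $t' \equiv 1 \pmod{\fr n}$. Since $(x',-yt') = (x',1-x')$ is
split, (E1) gives $(x,y) \sim (x',y) \sim (-t',x')$.

We may assume that the six entries of $A$ are integral. Let $\fr m_1,
\ldots, \fr m_h$ be a coprime base for the parts coprime to $p$ of the
ideals they generate, and put $\fr m = \prod \fr m_j$. Choose $b \in
\fr m$ with $\fr m_0 = b \fr m^{-1}$ coprime to $p \fr m$. For each $0
\le j \le h$, every entry of $A$ is a power of $b$ times a unit at
$\fr m_j$. So (E1) gives equivalences
\[ A \sim A_j \otimes (w_j,b), \]
where $A_j$ is a product of three symbols that is good at $\fr m_j$,
and $w_j$ is a unit at $\fr m_j$. We apply Lemma~\ref{lem:move} with
$w \equiv w_j \pmod{\fr m_j}$ for all $j$, and put
\[ B = A \otimes (\ell b, a). \]

Consider the primes not dividing $p \ell$. At $\fr m_j$ we use the
equivalence
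\[ B \sim A_j \otimes (\ell,a) \otimes (w_j/a,b). \]
The first two factors are good at $\fr m_j$, and the observation
applies to the third. At $a \OO_F$ the algebra $A$ is good, and the
observation applies to $(\ell b,a)$. At all other primes not dividing
$p \ell$, the algebra $B$ is itself good. So $B$ is split outside $p
\ell$. Starting from the usual order in $B$, and applying
Lemma~\ref{lem:transport} at most $h+2$ times, we obtain an order that
is Azumaya outside $p \ell$. The successive orders all lie between the
first one and its dual lattice, and so their lengths remain
polynomial.

The class of $B$ is killed by $p$, and no prime above $p \ell$ splits
in $F'/F$. Therefore $B_{F'}$ is split. Extending scalars, and
enlarging at $p$ and $\ell$, gives a maximal order in $B_{F'}$. With
one call, Lemma~\ref{lem:cyclic} now gives a maximal order in a split
algebra $B \otimes (F'/F,c)$. This algebra has degree $p^5$, and so a
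second call trivialises it. We obtain $A \sim (a,\ell b) \otimes
(F'/F,c^{-1})$.
\end{Proof}

\begin{Lemma}
\label{lem:anydegree}
Let $F$ be admissible, and suppose we have a table for $F'/F$. Given a
maximal order in a split algebra $A$ over $F$, of any bounded degree
$p^s$, we can trivialise $A$ with a bounded number of calls over $F$.
\end{Lemma}
\begin{Proof}
Put $A_i = A^{\otimes p^i}$. We know a maximal order in each $A_i$,
and by (E2) we know a trivialisation of $A_s$. Suppose we have
trivialised $A_{i+1}$. By (E4), $A_i$ is equivalent to a product of
boundedly many symbols. Repeated use of Proposition~\ref{prop:three}
reduces their number to at most two. We transport the maximal order to
this product by Lemma~\ref{lem:transport}, and trivialise it with one
more call. This trivialises $A_i$. After $s$ steps we reach $A_0 = A$.
\end{Proof}

\begin{Proposition}
\label{prop:triv}
Let $F$ be admissible and $L/F$ cyclic of degree $p$. Given tables for
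$L/F$ and $F'/F$, we can solve $\Triv(L)$ with a bounded number of
calls over $F$.
\end{Proposition}
\begin{Proof}
Let $A_0$ be the given algebra over $L$, and put $A_{i+1} =
{}^\sigma\! A_i \otimes A_i^\op$. These algebras are split, and we
know maximal orders in them. Since $\Delta^{5p} \in p^5 \Z[\sigma]$,
we can trivialise $A_{5p}$ by (E1) and (E2).

Suppose we have trivialised $A_{i+1}$. By (E5) we find an algebra $B$
over $F$ with $B_L \sim A_i$. Lemma~\ref{lem:transport} gives a
maximal order in $B_L$. Lemma~\ref{lem:cyclic} then gives a maximal
order in a split algebra $B \otimes (L/F,b)$, which we trivialise by
Lemma~\ref{lem:anydegree}. Over $L$ the second factor has an explicit
trivialisation. So we obtain trivialisations of $B_L$ and of $A_i$.
After $5p$ steps we reach $A_0$.
\end{Proof}

\section{A recursive procedure}
\label{sec:rec}

\begin{Theorem}
\label{thm:tower}
Let $F_0 \subset F_1 \subset \ldots \subset F_k$ be admissible fields,
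with $[F_0:\Q]$ bounded and each step cyclic of degree $p$. Let $S$
contain $p$ and the primes ramified in $F_k$. Let $\lambda$ be the sum
of $|D_{F_0}|$ and the length of these data. Then we can compute a
table for $F_k$ in expected time $\lambda^{O(1)}$. We can then solve
$\Ideal(F_k)$ and $\Triv(F_k)$ in expected time polynomial in
$\lambda$ and the length of the instance.
\end{Theorem}
\begin{Proof}
We begin with $F_0$. Let $\Sigma$ be the set of its primes of norm at
most the bound in Lemma~\ref{lem:reduce}(i). As our list of ideals we
take the primes in $\Sigma$ not above $S$. That lemma then solves
$\Ideal(F_0)$. It also gives, for each prime $\fr p$ above $S$, an
element $\gamma$ such that $\gamma \fr p$ is supported on $\Sigma$.
These elements and the $\Sigma$-units span $F_0(H_{F_0})$. Since the
degree is bounded, generators for the $\Sigma$-units can be found in
time polynomial in $|D_{F_0}|$; see \cite[\S\S 5--6]{Lenstra}. The
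problem $\Triv(F_0)$ is solved by Lemma~\ref{lem:size}(iii).

The remaining tables will come from Proposition~\ref{prop:table}. At
each step the list of ideals is lengthened by an amount that does not
depend on the previous list (Lemma~\ref{lem:gens}), and the basis
elements are reduced. So all the tables have length $\lambda^{O(1)}$,
with an exponent independent of the level.

Before each call we reduce the instance by Lemma~\ref{lem:reduce}(i)
or Lemma~\ref{lem:size}(i). Before returning, we reduce the answer by
Lemma~\ref{lem:reduce}(ii) or Lemma~\ref{lem:size}(ii). Thus every
instance passed down, and every answer passed up, has length at most
$\lambda^{c_1}$, where $c_1$ is bounded. In particular the auxiliary
primes used at one level have no effect on the sizes at the next.

Suppose we have tables for $F_{i+1}/F_i$ and $F'_i/F_i$ for all $i<j$.
For $i \le j$, let $t_i$ be the largest expected time needed to solve
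a reduced instance over $F_i$. By Propositions~\ref{prop:ideal}
and~\ref{prop:triv} there are bounded $c_2, c_3 \ge 2$ such that
\[ t_{i+1} \le c_2 t_i + \lambda^{c_3}. \]
Since $p^k \le [F_k:\Q] \le \lambda$, we have $c_2^k \le
\lambda^{\log_p c_2}$. Therefore $t_j = \lambda^{O(1)}$, uniformly in
$j$. If $j<k$, then Proposition~\ref{prop:table} gives tables for
$F_{j+1}/F_j$ and $F'_j/F_j$ in expected time $\lambda^{O(1)}$. Each
table is computed only once, and so the theorem follows by induction
on $j$.
\end{Proof}

\section{Computing the Selmer groups}
\label{sec:selmer}

Let $K$, $E$, $T$ and $n$ be as in Theorem~\ref{thm:B}, and put $q =
p^n$. In this section ``polynomial'' refers to $q$, $|D_{K(T)}|$ and
the length of the input. Let $S$ consist of $p$, the primes in the
input, and the primes dividing $D_K$. The last of these are found by
trial division. Let $c$ and $e$ be the least integers with
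\[ p^c \ge p^2 [K(T):\Q] \quad \text{ and } \quad
   p^e \ge p^2 q \, [K(E[q]):\Q]. \]
We put $F_0 = K(T,\mu_{p^c})$ and $L = K(E[q],\mu_{p^e})$. Then $F_0$
has bounded degree, and $|D_{F_0}| \le |2 D_{K(T)}|^{O(1)}$. The field
$L$ is unramified outside $S$ and has degree $q^{O(1)}$. By factoring
division polynomials and cyclotomic polynomials we compute $L$, the
group $G = \Gal(L/K)$, and the action of $G$ on $E[q]$.

By the Weil pairing, $\Gal(L/F_0)$ acts unipotently on $E[p]$. It is
therefore a $p$-group. We pass from $F_0$ to $K(T,\mu_{p^e})$ by
adjoining roots of unity one step at a time. We continue to $L$ along
a composition series for the Galois group. All the fields in this
tower are admissible, by Lemma~\ref{lem:adm} with $k = K(T)$ for the
first part and $k = K(E[q])$ for the second. So
Theorem~\ref{thm:tower} applies.

\begin{Lemma}
\label{lem:LSq}
In expected polynomial time we can decompose $L(S,q)$ as a product of
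cyclic groups with explicit generators, and express any given element
in terms of these generators.
\end{Lemma}
\begin{Proof}
The table gives $L(S,p)$. Suppose that $\alpha_1, \ldots, \alpha_t$
generate $L(S,p^j)$, and write $(\alpha_i) = \fr a_i^{p^j}$. An
element $\gamma^{p^j} \prod \alpha_i^{x_i}$ lies in $L(S,p^{j+1})$ if
and only if $(\gamma) \prod \fr a_i^{x_i} \in I_L^p$. The pairs
$(x,\gamma) \in \F_p^t \times L^\times/(L^\times)^p$ with this
property form a space of dimension at most $t + \dim L(S,p)$. We
compute it using $\Ideal(L)$. The elements given by a basis, together
with the $\alpha_i^p$, generate $L(S,p^{j+1})$. We reduce them by
Lemma~\ref{lem:reduce}(ii) and continue. This gives at most $2^n \dim
L(S,p)$ generators for $L(S,q)$.

It remains to find the relations modulo $q$th powers among any given
$\alpha_1, \ldots, \alpha_t \in L^\times$. Let $R_j \subset \Z^t$ be
the lattice of relations modulo $p^j$th powers. It has a basis with
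entries at most $p^j$. The lattice $R_{j+1}$ is the kernel of
\[ R_j \to L^\times/\mu_{p^j} (L^\times)^p, \qquad
   x \mapsto \big( \textstyle\prod \alpha_i^{x_i} \big)^{1/p^j}, \]
and we compute this by Lemma~\ref{lem:linalg}.
\end{Proof}

Let $\widetilde{L}$ be obtained by adjoining to $L$ the $q$th roots of
all elements of $L(S,q)$. This is the largest abelian extension of $L$
of exponent dividing $q$ that is unramified outside $S$. Let $M$ be a
subquotient of the Galois module $E[q]$. Then the subgroup of
$H^1(K,M)$ consisting of classes unramified outside $S$ is
$H^1(\widetilde{G},M)$, where $\widetilde{G} = \Gal(\widetilde{L}/K)$.
The group $\widetilde{G}$ is too large to list, but it has a short
description.

\begin{Lemma}
\label{lem:H1}
We can compute $H^1(\widetilde{G},M)$ in expected polynomial time. Any
given class can be written as a cocycle on the Galois group of an
explicit extension of $K$ of degree at most $q^2 [L:K]$.
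\end{Lemma}
\begin{Proof}
Let $\alpha_i$ be the generators in Lemma~\ref{lem:LSq}, of orders
$q_i$. Since $\mu_q \subset L$ we may write $\alpha_i =
\gamma_i^{q/q_i}$ with $\gamma_i \in L$. By Kummer theory,
$\widetilde{L}$ is generated over $L$ by elements $\rho_i$ subject
only to the relations $\rho_i^{q_i} = \gamma_i$, and $W =
\Gal(\widetilde{L}/L)$ is $\prod \mu_{q_i}$. For $g \in G$ we write
$g(\alpha_i) = \beta_i^q \prod_j \alpha_j^{m_{ij}}$. A lift $s(g) \in
\widetilde{G}$ is given by
\[ \rho_i \mapsto \zeta_i \beta_i \textstyle\prod_j \rho_j^{m_{ij}}, \]
where $\zeta_i \in \mu_q$ is chosen so that the right hand side has
$q_i$th power $g(\gamma_i)$. Composing these monomial maps gives the
action of $G$ on $W$, and the elements $w_{g,h} = s(g) s(h) s(gh)^{-1}
\in W$.

A cocycle on $\widetilde{G}$ takes the form $w s(g) \mapsto f(w) +
\eta(g)$, where $f : W \to M$ is a $G$-homomorphism and $\eta : G \to
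M$ satisfies
\[ \eta(g) + g \eta(h) - \eta(gh) = f(w_{g,h}). \]
These are polynomially many linear conditions. We solve them and take
the quotient by the coboundaries. The cocycle $(f,\eta)$ factors
through the Galois group over $K$ of the fixed field of $\ker f$. This
field has degree at most $|M| \le q^2$ over $L$, and is generated over
$L$ by two monomials in the $\rho_i$.
\end{Proof}

\begin{ProofOf}{Theorems~\ref{thm:A} and~\ref{thm:B}}
Let $\psi : E_1 \to E_2$ be the isogeny whose Selmer group we want,
and let $M$ be its kernel. For Theorem~\ref{thm:B} this is
multiplication by $q$ on $E$. For Theorem~\ref{thm:A} it is one of the
two isogenies of degree $p^m$, and we take $n=m$. In each case $M$ is
a subquotient of $E[q]$. The Selmer group is the subgroup of
$H^1(\widetilde{G},M)$ cut out by the local conditions at the real
places and the places above $S$; see \cite[I.6]{Milne}. Let $v$ be one
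of these places.

We first find points $P_1, \ldots, P_r$, with $r \le d+2$, that
generate $E_2(K_v)/p E_2(K_v)$. These are the local points needed for
an ordinary $p$-descent. For real $v$ there is no difficulty. For
finite $v$, Tate's algorithm \cite[IV.9]{Silverman} gives equations
for the components of the N\'eron model. By choosing smooth points at
random and applying Hensel's lemma, we sample uniformly from its
points modulo $p^3 \pi_v$, where $\pi_v$ is a uniformiser. This gives
uniform samples from $E_2(K_v)/p E_2(K_v)$. We keep a point if it
enlarges the span of the Kummer images found so far, and stop when
this span has order $|E_2(K_v)[p]| \cdot |\OO_v/p\OO_v|$. These tests
take place in extensions of $K_v$ of bounded degree. After
approximating, we may assume that each $x(P_i)$ is an element of $K$
of polynomial length.

The $P_i$ also generate $E_2(K_v)/\psi E_1(K_v)$. Choose $Q_i \in
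E_1(\overline{K})$ with $\psi Q_i = P_i$. Given $\xi \in
H^1(\widetilde{G},M)$, we adjoin the $Q_i$ to the field in
Lemma~\ref{lem:H1}. The conjugates of $Q_i$ lie in $\pm Q_i + M$, and
so the result is a Galois extension of $K$ of polynomial degree. We
compute a decomposition group at $v$. The class $\xi$ satisfies the
local condition at $v$ if and only if, on this group, it lies in the
span of the coboundaries and the cocycles $g \mapsto g Q_i - Q_i$. We
test this by linear algebra.

We can therefore test membership of the subgroup defined by the local
condition at $v$. Its index is at most $|H^1(K_v,E_1)[q]|$, which is
at most $q^{d+2}$ by local duality \cite[I.3]{Milne}. So we can list
its cosets, and from these obtain generators for it. Intersecting
these subgroups gives the Selmer group, and proves
Theorem~\ref{thm:B}.

In Theorem~\ref{thm:A} the field $K(T) = K$ is fixed. The maps to
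$S_1$ and $S'_1$ are induced by the natural maps from $M$ onto
$E[\phi]$ and $E'[\phihat]$. Applying them to our cocycles gives $S_m$
and $S'_m$. When $p=2$ these cocycles are quadratic characters, and
the last part of Lemma~\ref{lem:H1} converts them to elements of
$K^\times/(K^\times)^2$, as in \cite{F}.
\end{ProofOf}

\section{Examples}
\label{sec:examples}

In all of these examples $K = \Q$.

\begin{Example}
Theorem~\ref{thm:A} applies to every elliptic curve with non-trivial
rational torsion, with $p = 2$, $3$, $5$ or $7$. Suppose that the
$p$-primary part of the Tate-Shafarevich group of $E$ is killed by
$p^a$. Then the image of $S^{(p^{a+1})}(E/\Q)$ in $S^{(p)}(E/\Q)$ is
$E(\Q)/pE(\Q)$. So, once the discriminant is factored, we obtain a
sharp upper bound for the rank in expected time polynomial in $p^a$
and the length of the equation.
\end{Example}

\begin{Example}
For $p=2$, the field $\Q(T)$ is unchanged by quadratic twisting. So
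Theorem~\ref{thm:B} performs $2^n$-descent on the twist by $u$ of any
fixed elliptic curve in expected time polynomial in $2^n$ and $\log
|u|$, given the prime factors of $u$. The same holds for $3^n$-descent
on $x^3 + y^3 = u$, where we may take $\Q(T) = \Q(\sqrt{-3})$. For an
arbitrary curve and any fixed $p$, the field $\Q(T)$ has bounded
degree and ramifies only at $p$ and the bad primes. The running time
is then polynomial in $p^n$, the conductor and the length of the
equation.
\end{Example}

\begin{Example}
\label{ex:factor}
We show that the first descent is already as hard as factoring. Let
$h$ be a positive integer coprime to $30$, put $u = 15h$, and take
\[ E : \ y^2 = x(x+u)(x+u+1), \qquad T = (0,0). \]
Put $a = 2u+1$ and $b = u(u+1)$, so that $a^2 - 4b = 1$. Then $\xi \in
S'_1$ if and only if
\[ r^2 = \xi s^4 + a s^2 t^2 + (b/\xi) t^4 \]
is everywhere locally soluble. We check that this holds for every
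positive divisor $\xi \equiv 1 \pmod 8$ of $u$. At $2$ and $\infty$
the number $\xi$ is a square. At odd primes not dividing $b$ the curve
has good reduction. If an odd prime divides exactly one of $\xi$ and
$b/\xi$, then an affine piece of the reduction is a smooth conic, and
its points lift. If it divides both, then it divides $a-1$, and we may
take $s=t=1$.

So for each prime $\ell \mid h$, one of $\ell$, $3\ell$, $5\ell$,
$15\ell$ lies in $S'_1$. The valuations modulo $2$ at the primes
dividing $h$ are therefore linearly independent on $S'_1$. Now take
integers generating $S'_1$, and compute a coprime base for them
together with $h$. By the independence, no member of this base is
divisible by two primes dividing $h$. Taking gcds with $h$ and
extracting roots then gives all the prime factors of $h$.
\end{Example}

\end{document}
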